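# Operator Product Expansion Coefficients of the 3D Ising Criticality via Casimir Filtering on the Fuzzy Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fuzzy sphere gives access to operator product expansion (OPE) coefficients of 3D conformal field theories (CFTs) through matrix elements of microscopic operators. At finite radius $R$, neither the Hamiltonian nor the operator equals its CFT counterpart, and existing estimators have errors linear in these deviations. Here we show that all linear errors can be cancelled at a single system size, without knowing any non-universal coupling. Each of them is annihilated by a known polynomial in the conformal Casimir of the whole three-point function. The resulting estimator is a finite combination of matrix elements between descendant states, and it applies to external states of any spin. Within conformal perturbation theory, for the Ising model with $\epsilon$ and $\epsilon'$ tuned away, the error of $f_{\alpha\sigma\gamma}$ falls from $R^{-2}$ to $R^{-4.02}$, and that of $f_{\alpha\epsilon\gamma}$ from $R^{-1.59}$ to $R^{-3.61}$. Coefficients such as $f_{\epsilon'\epsilon'\epsilon'}$ follow from two microscopic operators. We verify the cancellation in an exactly solvable model.

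---

The universal properties of a conformal critical point are encoded in its scaling dimensions and OPE coefficients. For the 3D Ising transition, the conformal bootstrap determines many of them very precisely [1,2]. Coefficients with two heavy operators are much harder to bootstrap, and for these the fuzzy sphere regularization [3] has become a main source of information.

Hu, He and Zhu [4] obtained 13 Ising OPE coefficients on the fuzzy sphere from ratios of matrix elements. They attributed the size dependence to unwanted CFT operators contained in the microscopic operator. A second source of error is that the Hamiltonian is a perturbed dilatation operator, so its eigenstates differ from the CFT states. Lao and Rychkov [5] and Läuchli *et al.* [6] described the resulting energy shifts by conformal perturbation theory. Correcting a matrix element in the same way would require an integrated four-point function, which is usually unknown.

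Later methods reduce these errors, but to our knowledge all remain linear in the Hamiltonian perturbation. The slopes of energy levels under detuning [6,7] are matrix elements in the same perturbed states. Fardelli, Fitzpatrick and Katz [8] select primaries with a microscopic special conformal generator, which prevents strong mixing with descendants but leaves linear mixing. Improved operators [9] do not change the eigenstates.

In this Letter we remove the linear errors of both kinds. The closest precedent is the observation in Refs. [5,6] that the energy shifts of descendants depend on a scalar perturbation through its Casimir eigenvalue. We show that an eigenvalue equation also governs the corrections to the states and to the operator, provided the Casimir acts on the operator's position as well as on the two states. A projector of the type introduced by Löwdin for angular momentum [10] then removes these corrections. Our results are analytic, and we report no new numerical values of Ising OPE coefficients.

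***3D Ising CFT on the fuzzy sphere.—*** The model of Ref. [3] consists of $N$ spinful fermions in the lowest Landau level of a sphere of radius $R\propto\sqrt N$, with two pseudopotentials and a transverse field $h$. It has exact $SO(3)$, $\mathbb Z_2$ and parity symmetries, and it is real in the orbital basis. Up to a constant, its low-energy Hamiltonian is [6,8]

$$H=u\Big(D+\sum_V g_V\int d\Omega\,V(\Omega)\Big).\tag{1}$$

Here $D$ is the dilatation operator, and $V$ is the all-time component of a symmetry-allowed primary of dimension $\Delta_V$ and spin $\ell_V$. The stress tensor $T$ is absorbed in the energy unit $u$. Irrelevant couplings scale as $g_V\sim R^{3-\Delta_V}$.

We write $\eta$ for the size of the largest coupling. We use $\Delta_\epsilon=1.4126$, $\Delta_{\epsilon'}=3.8297$, and $\Delta_C=5.0227$ for the leading spin-4 primary $C$ [1]. At a generic bulk critical point, curvature induces $g_\epsilon\sim R^{1-\Delta_\epsilon}$, so $\eta=R^{-0.41}$. Tuning $h$ at each size leaves $\epsilon'$ and gives $\eta=R^{-0.83}$. Tuning a pseudopotential as well leaves $C$ and gives $\eta=R^{-2.02}$.

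***Operators on the fuzzy sphere.—*** A microscopic density $O$, with its ground-state expectation value subtracted, represents a scalar primary $\phi$ of dimension $\Delta$:

$$O(\Omega)=Z\Big(\phi(\Omega)+\sum_k b_kO_k(\Omega)\Big).\tag{2}$$

The $O_k$ are components of primaries and descendants, including the identity. We write $\xi$ for the size of this mixing when the $g_V$ vanish. For $O=n^z$ and $\phi=\sigma$, second derivatives of $\sigma$ give $\xi=R^{-2}$. For $O=n^x$ and $\phi=\epsilon$, the component $T_{\tau\tau}$ gives $\xi=R^{-1.59}$.

The estimator of Ref. [4] is

$$\frac{\langle\alpha|O(\Omega)|\gamma\rangle}{\langle\phi|O(\Omega)|0\rangle}=F_{\alpha\phi\gamma}(\Omega)+O(\eta+\xi),\tag{3}$$

where $F_{\alpha\phi\gamma}=\langle\alpha|\phi(\Omega)|\gamma\rangle_{\rm CFT}$. For scalar primaries $F_{\alpha\phi\gamma}=f_{\alpha\phi\gamma}$. For spinning primaries, its spherical harmonics give the coefficients of all tensor structures.

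We make three assumptions.

**(A1) Effective theory.** On any fixed set of low levels, Eqs. (1) and (2) hold in renormalized conformal perturbation theory, with $g_V=O(\eta)$ and $b_k=O(\eta+\xi)$. Here $\eta$ and $\xi$ are powers of $R$ with $\eta\to0$ and $\eta\xi\to0$, and the $b_k$ of the descendants of $\phi$ tend to zero. Keeping a suitable finite set of terms linear in $g_V$ and $b_k$ leaves remainders $O(\eta^2)$ in $H/u$ and $O(\eta^2+\eta\xi)$ in the matrix elements of $O/Z$. This is the usual power counting.

**(A2) No coincidences among dimensions.** The primaries $\alpha,\gamma,\phi$ are nondegenerate in their symmetry sectors. No operator $O_k$ in the OPE $V\times\phi$ has $\Delta_k-\Delta_V-\Delta\in\{-2,-3,\dots\}$. The eigenvalues (6) assigned below to the retained corrections are nonzero, and those assigned to the $V$ differ from 6.

**(A3) Identification of states.** The states used form a real orthonormal basis of the corresponding clusters of levels of $H$, adapted to the exact symmetries. They are matched to the CFT states with error $O(\eta)$.

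For nondegenerate levels, (A3) only fixes the signs of eigenvectors. Barring accidental degeneracies, this covers all descendants of scalars and of $T$, and the first descendants of any primary. Inside a degenerate level, (A3) requires a choice of basis, for example from microscopic conformal generators [11].

***Casimir filter.—*** On the unit cylinder, a scalar primary obeys $[Q,\phi]=q\,\phi$ for each conformal generator $Q$, where $q$ is a first-order differential operator. For $Q=D,P_\mu,K_\mu$ these operators are $\partial_\tau$ and

$$p_\mu=e^{-\tau}\big[\Omega_\mu(\partial_\tau-\Delta)+\nabla_\mu\big],\qquad k_\mu=e^{\tau}\big[\Omega_\mu(\partial_\tau+\Delta)-\nabla_\mu\big].\tag{4}$$

Here $\Omega_\mu$ is the unit vector and $\nabla_\mu$ is the tangential gradient. We use $K_\mu=P_\mu^\dagger$ and $\sum_\mu[K_\mu,P_\mu]=6D$.

Collect the microscopic data in

$$X(\tau,\Omega)=e^{\tau H/u}\,O(\Omega)\,e^{-\tau H/u},$$

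regarded through (A3) as a matrix on the CFT states. The maps $\mathcal QX=[Q,X]-qX$ measure how far $X$ violates the Ward identities. In them, $Q$ is the exact representation matrix, fixed by dimensions and spins. It is not built from the fermions.

The maps $\mathcal Q$ represent the conformal algebra. With $\mathcal L$ denoting rotations, their Casimir is

$$\mathcal C=\mathcal D(\mathcal D-3)+\mathcal L^2-\mathcal P\cdot\mathcal K=\mathcal D(\mathcal D+3)+\mathcal L^2-\mathcal K\cdot\mathcal P.\tag{5}$$

The exact field satisfies $\mathcal C\phi=0$. The corrections instead carry the eigenvalues

$$c(\delta,s)=\delta(\delta+3)+s(s+1).\tag{6}$$

A perturbation $V$ produces an eigenvector with eigenvalue $c_V=c(\Delta_V-3,\ell_V)$ (Lemma 1). An admixed operator of dimension $\Delta+\delta$ and spin $s$ is an eigenvector with eigenvalue $c(\delta,s)$, up to lower members of its conformal family (Lemma 2). This leads to our main result, proved in the Supplementary Material.

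**Theorem.** *Assume (A1)–(A3). There is an explicit polynomial $\Pi(c)=\prod_{i=1}^n(1-c/c_i)$, with zeros of the form (6), such that for primaries $\alpha,\gamma$ of any spin*

$$\left.\frac{\langle\alpha|\Pi(\mathcal C)X|\gamma\rangle}{\langle\phi|\Pi(\mathcal C)X|0\rangle}\right|_{\tau=0}=F_{\alpha\phi\gamma}(\Omega)+O\big(\eta\,(\eta+\xi)\big).\tag{7}$$

*The polynomial does not depend on $\alpha$, $\gamma$ or the values of $g_V$ and $b_k$. The left side uses one system size and descendants up to level $n$. The unit $u$ and the dimensions entering it can be computed from the spectrum at that size without changing the order of the error.*

Compared with Eq. (3), the error gains a full factor of $\eta$, however well the Hamiltonian has already been tuned.

***Extracting OPE coefficients.—*** First, consider scalar $\alpha,\gamma$ and a single factor $\Pi=1-c/c_1$. Let $|\partial_\mu\gamma\rangle$ be the normalized eigenstate matched to $P_\mu|\gamma\rangle/\sqrt{2\Delta_\gamma}$. Four measured numbers are needed:

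$$M=\langle\alpha|O|\gamma\rangle,\qquad M_D=\sum_\mu\langle\partial_\mu\alpha|O|\partial_\mu\gamma\rangle,$$

$$M_L\Omega_\mu=\langle\partial_\mu\alpha|O|\gamma\rangle,\qquad M_R\Omega_\mu=\langle\alpha|O|\partial_\mu\gamma\rangle.$$

Let $E$ denote measured gaps in units of $u$, and put $d=\Delta_\alpha-\Delta_\gamma$. The filter replaces $M$ by $M-W/c_1$, where

$$\begin{aligned}W={}&2\sqrt{\Delta_\alpha\Delta_\gamma}\,M_D+\sqrt{2\Delta_\alpha}\,(E_{\partial\alpha}-E_\gamma+2-\Delta)M_L\\&+\sqrt{2\Delta_\gamma}\,(E_{\partial\gamma}-E_\alpha+2-\Delta)M_R\\&+\big[\Delta(\Delta-3)-3(\Delta_\alpha+\Delta_\gamma)+d^2-2d(E_\alpha-E_\gamma)\big]M.\end{aligned}\tag{8}$$

The denominator of Eq. (7) is the case $\alpha=\phi$, $\Delta_\gamma=E_\gamma=0$. Taking $c_1=c_\epsilon=-2.242$ removes the linear effect of detuning from criticality. Taking $c_1=c_{\epsilon'}=3.177$ removes the leading correction to scaling. For spinning states, as in $f_{T\epsilon T}$, Eq. (S2) replaces Eq. (8).

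Second, further factors give the rates in Table I. For example, $T_{\tau\tau}$ in $n^x$ is removed by the zero $13.28$, and the second derivatives of any scalar $\phi$ by the zeros $10$ and $16$.

**Table I.** Asymptotic errors at a single size. Exponents are rounded.

| Couplings tuned at each size | $\phi$ | Eq. (3) | Eq. (7) | Degree of $\Pi$ |
|---|---|---|---|---|
| none (bulk critical point) | $\sigma,\epsilon$ | $R^{-0.41}$ | $R^{-0.83}$ | 1 |
| $g_\epsilon$ | $\sigma$ | $R^{-0.83}$ | $R^{-1.66}$ | 2 |
| $g_\epsilon$ | $\epsilon$ | $R^{-0.83}$ | $R^{-1.66}$ | 3 |
| $g_\epsilon,g_{\epsilon'}$ | $\sigma$ | $R^{-2}$ | $R^{-4.02}$ | about 12 |
| $g_\epsilon,g_{\epsilon'}$ | $\epsilon$ | $R^{-1.59}$ | $R^{-3.61}$ | about 12 |

Third, the theorem does not require $\xi$ to be small, so $\phi$ need not dominate $O$. Take two $\mathbb Z_2$-even densities whose components along $(\epsilon,\epsilon')$ are linearly independent, and combine them so that $\langle\epsilon|O|0\rangle=0$. For $\phi=\epsilon'$ this gives $\xi=R^{+0.83}$, and the error bound in Eq. (3) diverges. With $g_\epsilon$ and $g_{\epsilon'}$ tuned, Eq. (7) still yields $f_{\alpha\epsilon'\gamma}$ with error $O(R^{-1.19})$. This includes $f_{\epsilon'\epsilon'\epsilon'}$ and off-diagonal coefficients with no $\sigma$ or $\epsilon$ leg.

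Finally, we test the method on two free scalars perturbed by a common mass $m$. For the coefficient $f_{J\varphi_1\varphi_2}$, where $J$ is the $O(2)$ current, both estimators can be evaluated in closed form (Sec. IV). Relative to the exact value they give

$$\text{Eq. (3):}\quad 1+\tfrac89m^2+O(m^4),\qquad\text{Eq. (7):}\quad1+\tfrac{1576}{3375}m^4+O(m^6).\tag{9}$$

The linear term cancels, and a quadratic term remains, as the theorem predicts.

***Summary and discussion.—*** First-order finite-size errors in a three-point function violate the conformal Ward identities in a way fixed by representation theory. Descendant states measure the violation, and this is enough to subtract the errors without computing any four-point function. The proof uses no special property of the Ising model, so it applies to other fuzzy sphere CFTs that satisfy (A1)–(A3).

The result is asymptotic and rests on the effective theory (A1), which we have not derived from the fermions. We have not estimated the constant in Eq. (7), and it may be large for high-degree filters or near avoided level crossings. Although diagonalization now reaches far into the spectrum [12], filters of degree one to three are the realistic choices at present sizes. Their gain at those sizes remains to be tested numerically.

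---

# Supplementary Material

Section I evaluates $\mathcal C$ on matrix elements. Section II finds its action on each first-order correction. Section III proves the theorem with exact input dimensions. Section IV treats errors in the input and works out the solvable example.

## I. The Casimir operator on the cylinder

Let $C_{\rm ad}$ be the Casimir acting by commutators alone:

$$C_{\rm ad}X=[D,[D,X]]-3[D,X]+[L_i,[L_i,X]]-[P_\mu,[K_\mu,X]].$$

Every component of a primary $V$, at any point, satisfies $C_{\rm ad}V=c_VV$, with $c_V=\Delta_V(\Delta_V-3)+\ell_V(\ell_V+1)$. This is immediate at the origin of flat space, and $C_{\rm ad}$ commutes with translations.

Using $\Omega\cdot\nabla=0$ and $\nabla\cdot\Omega=2$, Eq. (4) gives

$$p\cdot k=(\partial_\tau+\Delta)(\partial_\tau+3-\Delta)-\nabla^2,\qquad k\cdot p=(\partial_\tau-\Delta)(\partial_\tau-3+\Delta)-\nabla^2.$$

Expand $\mathcal C=\mathcal D^2+\mathcal L^2-\frac12(\mathcal P\cdot\mathcal K+\mathcal K\cdot\mathcal P)$. The purely differential terms add up to the constant $\Delta(\Delta-3)$. With $l_i$ the differential operator of $L_i$, we obtain

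$$\mathcal CX=C_{\rm ad}X+\Delta(\Delta-3)X-2\partial_\tau[D,X]-2l_i[L_i,X]+p_\mu[K_\mu,X]+k_\mu[P_\mu,X].\tag{S1}$$

Thus $\mathcal C$ is first order in derivatives, and it changes the level of each state by at most one.

The microscopic $X$ is rotation covariant, so $l_i[L_i,X]=[L_i,[L_i,X]]=-\nabla^2X$. For primaries of any spin, $\langle\alpha|P_\mu=0$, $K_\mu|\gamma\rangle=0$ and $K\cdot P|\gamma\rangle=6\Delta_\gamma|\gamma\rangle$. Therefore

$$\begin{aligned}\langle\alpha|\mathcal CX|\gamma\rangle={}&\langle\alpha|K_\mu XP_\mu|\gamma\rangle+p_\mu\langle\alpha|K_\mu X|\gamma\rangle-k_\mu\langle\alpha|XP_\mu|\gamma\rangle\\&+\big[\Delta(\Delta-3)-3(\Delta_\alpha+\Delta_\gamma)+d^2-2d\,\partial_\tau+\nabla^2\big]\langle\alpha|X|\gamma\rangle.\end{aligned}\tag{S2}$$

Each $\partial_\tau$ produces a measured energy difference $w$. At $\tau=0$,

$$p_\mu(\Omega_\mu e^{w\tau})=w+2-\Delta,\qquad -k_\mu(\Omega_\mu e^{w\tau})=-w+2-\Delta.$$

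For scalar states these relations turn Eq. (S2) into Eq. (8).

## II. First-order corrections

### 1. Perturbations of the Hamiltonian

Consider $D+g\bar V$ with $\bar V=\int d\Omega\,V$. We use the canonical basis of degenerate perturbation theory, in which the first-order change of a state is orthogonal to its unperturbed level. Let $\bar V^{\rm r}$ be the part of $\bar V$ that commutes with $D$. The term of order $g$ in $X/Z$ is

$$\begin{aligned}(X_V)_{ab}={}&\tau\,[\bar V^{\rm r},\phi(\tau)]_{ab}\\&+e^{(\Delta_a-\Delta_b)\tau}\Big[{\sum_j}'\frac{\bar V_{aj}\,\phi_{jb}(0)}{\Delta_a-\Delta_j}+{\sum_j}'\frac{\phi_{aj}(0)\,\bar V_{jb}}{\Delta_b-\Delta_j}\Big].\end{aligned}\tag{S3}$$

The primes omit vanishing denominators, and the argument $\Omega$ is suppressed.

The sums need ultraviolet renormalization, which we perform in position space. Write $x=(\tau,\Omega)$ and $y=(\tau',\Omega')$. Let $G(y,x)$ be the time-ordered product of $V(y)$ and $\phi(x)$, and define

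$$I_z(x)=-\int d\tau'd\Omega'\,e^{z\tau'}G(y,x).\tag{S4}$$

Inserting intermediate states gives

$$(I_z)_{ab}=e^{(z+\Delta_a-\Delta_b)\tau}\sum_j\Big[\frac{\bar V_{aj}\,\phi_{jb}(0)}{z+\Delta_a-\Delta_j}-\frac{\phi_{aj}(0)\,\bar V_{jb}}{z+\Delta_j-\Delta_b}\Big].$$

Hence $X_V$ is the $z^0$ coefficient in the Laurent expansion of $I_z$.

To define Eq. (S4) precisely, take $|\tau|<1$ and split the integral at $\tau'=\pm1$. Each outer piece converges in a half-plane of $z$. Its expansion in intermediate states converges exponentially and continues it meromorphically to $z=0$.

In the middle piece, remove a ball of radius $a$ around $x$. The OPE expands the integrand in powers $|y-x|^{e_k}$, with $e_k=\Delta_k-\Delta_V-\Delta$. The cutoff dependence is therefore a sum of powers $a^{e_k+3+j}$, $j=0,1,\dots$, multiplying local operators at $x$. By (A2) no exponent vanishes, so there is no logarithm. We keep the $a^0$ term. The discarded local terms are part of $Z$ and $b_k$ in Eq. (2).

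**Lemma 1.** $\mathcal CX_V=c_VX_V$.

*Proof.* For $y\ne x$ the Ward identity is $[Q,G]=(q_x+q^V_y)G$, where $q^V_y$ acts on the position and indices of $V$. Equivalently,

$$\mathcal QG=q_y^VG.$$

Since $\mathcal Q$ does not act on $y$, it commutes with every $q_y^V$. Thus $\mathcal Q_1\mathcal Q_2G=q^V_2q^V_1G$. The same differential operator appears in $[Q_1,[Q_2,V]]=q_2^Vq_1^VV$. The combination that forms the Casimir is therefore the constant $c_V$, and

$$\mathcal CG(y,x)=c_VG(y,x)\qquad\text{for all }y\ne x.\tag{S5}$$

It remains to move $\mathcal C$ through the integral. By Eq. (S1), each matrix element of $\mathcal CG$ involves finitely many matrix elements of $G$ and at most one derivative in $x$.

In the outer pieces, the exchange is valid where the integrals converge, and hence after continuation in $z$. In the middle piece, a derivative in $x$ also moves the removed ball. The resulting surface term is a sum of powers $a^{e_k+2+j}$, and by (A2) it has no $a^0$ part.

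Thus $\mathcal CI_z=c_VI_z$. Since $\mathcal C$ does not depend on $z$, the same equation holds for each Laurent coefficient. ∎

### 2. Operator mixing

Let $O_k$ lie at level $n_k$ in the family of a primary of dimension $\Delta'$. Define

$$\Pi_k(c)=\prod_{(j,s)}\Big(1-\frac{c}{c(\Delta'+j-\Delta,\,s)}\Big).\tag{S6}$$

The product runs over the levels $j\le n_k$ and the spins $s$ present at each level. If the family is that of $\phi$, the pair $(0,0)$ is omitted.

**Lemma 2.** $\Pi_k(\mathcal C)O_k=t_k\phi$ *for a constant $t_k$. This constant vanishes unless $O_k$ is a descendant of $\phi$.*

*Proof.* Map to flat space by $x=e^\tau\Omega$ and $X\to|x|^{-\Delta}X$. The differential operators of $P_\mu$, $D$ and $K_\mu$ become

$$\partial_\mu,\qquad x\cdot\partial+\Delta,\qquad 2x_\mu(x\cdot\partial+\Delta)-x^2\partial_\mu.$$

The operator $O_k$ becomes a finite sum of terms $w(x)\Psi(x)$. Here $w$ is a numerical function, and $\Psi$ is a flat-space operator of the same family, of level at most $n_k$, with definite dimension $\Delta_\Psi$ and spin $s$. We claim that

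$$\mathcal C(w\Psi)=c(\Delta_\Psi-\Delta,s)\,w\Psi+(\partial_\mu w)\,(K_\mu\Psi),\tag{S7}$$

where $K_\mu\Psi$ is the operator corresponding to the state $K_\mu|\Psi\rangle$.

The claim is local in $w$, and $\mathcal C$ commutes with translations. It is therefore enough to check it at $x=0$ for smooth $w$. At that point $\mathcal D$, $\mathcal L$ and $\mathcal K$ act only on the value of their argument, with $\mathcal D=\Delta_\Psi-\Delta$, $\mathcal L^2=s(s+1)$ and $\mathcal K_\mu=K_\mu$. Also $\mathcal P_\mu(w\Psi)=-(\partial_\mu w)\Psi$. The second form of Eq. (5) now gives Eq. (S7).

The last term of Eq. (S7) has a lower level than $\Psi$. Hence the factors of $\Pi_k$ with $j=n_k$ lower the maximal level by one, those with $j=n_k-1$ lower it again, and so on. The final result is zero, except in the family of $\phi$, where it has the form $w(x)\phi(x)$.

Finally, $\mathcal DO_k=\mathcal LO_k=0$, and $\mathcal C$ preserves these conditions. So $w$ is invariant under dilatations and rotations, and is a constant. ∎

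The operator $\mathcal C$ also commutes with space and time reflections. A pair $(j,s)$ that contains no symmetry-allowed operator never arises in this descent, and its factor can be dropped. For the descendants of $\phi$ through level two, only $c(2,0)=10$ and $c(2,2)=16$ remain.

### 3. Choice of basis

By (A3), the basis used differs from the canonical one by a rotation $e^A$ with $A=O(\eta)$. The matrix $A$ is real and antisymmetric, and it commutes with $D$ and the exact symmetries. With a suitable sign convention, it adds $[A,\phi]$ to $X/Z$ at first order.

**Lemma 3.** $\langle\alpha|\Pi(\mathcal C)[A,\phi]|\gamma\rangle=0$ *for every real polynomial $\Pi$ and all nondegenerate primaries $\alpha,\gamma$.*

*Proof.* The Jacobi identity and $\mathcal Q\phi=0$ give $\mathcal Q[A,\phi]=[[Q,A],\phi]$. Hence

$$\Pi(\mathcal C)[A,\phi]=[B,\phi],\qquad B=\Pi(C_{\rm ad})A.$$

The map $C_{\rm ad}$ commutes with Hermitian conjugation, with complex conjugation, and with the action of $D$ and the exact symmetries. So $B$ has all the properties listed for $A$.

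By Schur's lemma, $B$ acts on a nondegenerate multiplet as a number. That number is both real and imaginary, and is therefore zero. Thus $B|\gamma\rangle=0$ and $\langle\alpha|B=0$. ∎

## III. OPE coefficients and finite-size scaling

### 1. Proof of Eq. (7)

By (A1) and (A3), on the finitely many states involved,

$$X/Z=\phi+\sum_Vg_VX_V+\sum_kb_kO_k+[A,\phi]+O(\eta^2+\eta\xi),\tag{S8}$$

with finite sums. Time derivatives only insert powers of the low-energy Hamiltonian, and each matrix element contains finitely many spherical harmonics. The remainder estimate therefore also holds for any fixed number of derivatives at $\tau=0$.

Let $\Pi$ be the least common multiple of the polynomials $1-c/c_V$ and $\Pi_k$, normalized by $\Pi(0)=1$. This normalization is possible by (A2).

Apply $\Pi(\mathcal C)$ to Eq. (S8). It leaves $\phi$ unchanged and removes each $X_V$ by Lemma 1. It maps $O_k$ to $t_k\phi$ by Lemma 2. The term $[A,\phi]$ does not contribute between primaries, by Lemma 3. Thus

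$$\langle\alpha|\Pi(\mathcal C)X|\gamma\rangle\big|_{\tau=0}=Z\Big[\Big(1+\sum_kb_kt_k\Big)F_{\alpha\phi\gamma}+O(\eta^2+\eta\xi)\Big].\tag{S9}$$

The factor $1+\sum_kb_kt_k$ does not depend on $\alpha$ or $\gamma$. It tends to one, because only descendants of $\phi$ contribute to it. Dividing by the same equation for the pair $(\phi,0)$, for which $F=1$, gives Eq. (7). The bound on descendant levels follows from Eq. (S1). ∎

### 2. The coefficients $f_{\alpha\epsilon'\gamma}$

Write the two densities as $O^{(i)}=\sum_ka_{ik}R^{-\Delta_k}O_k$, where the $a_{ik}$ have finite limits. By hypothesis, $a_{1\epsilon}a_{2\epsilon'}-a_{2\epsilon}a_{1\epsilon'}$ has a nonzero limit. We label the densities so that $a_{2\epsilon}$ does too. Set

$$O=O^{(1)}-\kappa\,O^{(2)},\qquad\kappa=\frac{\langle\epsilon|O^{(1)}|0\rangle}{\langle\epsilon|O^{(2)}|0\rangle}\to\frac{a_{1\epsilon}}{a_{2\epsilon}}.$$

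The coefficient $Z$ of $\epsilon'$ in $O$ is then of exact order $R^{-\Delta_{\epsilon'}}$.

Apart from the identity and $\epsilon$, every allowed operator has dimension at least 3, so its coefficient is $b_k=O(R^{\Delta_{\epsilon'}-3})$. The condition $\langle\epsilon|O|0\rangle=0$ reads

$$b_\epsilon\,[1+O(\eta)]+O(R^{\Delta_{\epsilon'}-3})=0,$$

so $b_\epsilon$ obeys the same bound. Vacuum subtraction gives that bound for the identity as well. Hence $\xi=R^{\Delta_{\epsilon'}-3}$. With $\eta=R^{3-\Delta_C}$, the error in Eq. (7) is of order $R^{\Delta_{\epsilon'}-\Delta_C}=R^{-1.19}$.

## IV. Error analysis

### 1. Input from the spectrum

The zeros $c_i$ need only be known to $O(\eta)$, and the uncorrected spectrum provides this. Indeed, $\Pi(\mathcal C)\phi=\phi$ for any choice of zeros, so an error in a zero multiplies only terms of size $\eta+\xi$.

The unit $u$ and the dimensions $\Delta,\Delta_\alpha,\Delta_\gamma$ enter $X$ and $\mathcal C$ smoothly. Relative errors $O(\eta^2)$ in them change Eq. (7) by $O(\eta^2(1+\xi))$, which is within its remainder. The next lemma supplies this accuracy. It is a closed form of the first-order spectral fits of Refs. [5,6].

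Let $\tilde\Delta_\alpha=\Delta_\alpha+O(\eta)$ be an uncorrected estimate. Build the generators on the family of $\alpha$ with this trial dimension, and mark them with tildes. Put $S(c)=\prod_V(1-c/c_V)$, so that $S(6)\neq0$ by (A2). Measure $H$ from its ground-state energy and restrict it to this family. Let $h_0$ and $h_1$ be the diagonal elements of $S(\tilde C_{\rm ad})H$ in the primary and in one first descendant.

**Lemma 4.** *The quantities*

$$\hat u=\frac{h_1-h_0}{S(6)},\qquad\hat\Delta_\alpha=\frac{h_0}{\hat u}+[1-S(6)]\,\tilde\Delta_\alpha\tag{S10}$$

*equal $u$ and $\Delta_\alpha$ with relative error $O(\eta^2)$.*

*Proof.* On this family,

$$H/u=\tilde D+(\Delta_\alpha-\tilde\Delta_\alpha)+\sum_Vg_V\bar V^{\rm r}+O(\eta^2).$$

The conformal algebra gives $\tilde C_{\rm ad}\tilde D=6\tilde D$ and $\tilde C_{\rm ad}1=0$.

Restriction to a family commutes with $C_{\rm ad}$, and so does taking the part that commutes with $D$. Hence $C_{\rm ad}\bar V^{\rm r}=c_V\bar V^{\rm r}$. Since $\tilde C_{\rm ad}=C_{\rm ad}+O(\eta)$, it follows that

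$$S(\tilde C_{\rm ad})H/u=S(6)\tilde D+\Delta_\alpha-\tilde\Delta_\alpha+O(\eta^2).$$

Evaluating this at $\tilde D=\tilde\Delta_\alpha$ and at $\tilde D=\tilde\Delta_\alpha+1$ gives the claim. ∎

For $T$ we use the exact dimension 3. This completes the proof of the theorem.

### 2. An exactly solvable example

Take two conformally coupled free scalars $\varphi_1,\varphi_2$ with a common mass $m$. The perturbation $V=\varphi_1^2+\varphi_2^2$ has $\Delta_V=1$, so $c_V=-2$ and $\Pi=1+c/2$. Let $O=\varphi_1$, for which $\Delta=\frac12$.

The mode of angular momentum $l$ has frequency $\omega_l=\sqrt{\lambda_l^2+m^2}$, with $\lambda_l=l+\frac12$. Its amplitude in $X$, relative to the CFT, is $r_l=\sqrt{\lambda_l/\omega_l}$. The state $|J\rangle$ is the flavor-antisymmetric state of one $l=0$ and one $l=1$ quantum. So Eq. (3), divided by the exact coefficient, equals

$$r_1/r_0=1+\tfrac89m^2+O(m^4).$$

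Since $X$ is linear in oscillators, so is $\mathcal CX$. It is therefore enough to evaluate Eq. (S1) between a one-particle state $\langle l|$ and the vacuum. We measure all terms relative to the CFT amplitude and put $s_l=(\omega_l+\lambda_l)r_l$.

The first four terms of Eq. (S1) give

$$\big[-\tfrac52-2\lambda_l\omega_l-2l(l+1)\big]r_l=-2r_l-(2l+1)s_l.$$

In the fifth term, $p_\mu$ lowers the harmonic $l+1$ to $l$, and acts as a multiple of $\partial_\tau+\lambda_{l+1}$. At $m=0$ this term equals $\langle l|K\cdot P|l\rangle=(l+1)(2l+3)$. In general it therefore equals $(l+1)s_{l+1}$.

In the sixth term, $k_\mu$ acts as a multiple of $\partial_\tau+\lambda_{l-1}$, and $\langle l|P\cdot K|l\rangle=l(2l-1)$. This term equals $l\,s_{l-1}$.

The amplitude of mode $l$ in $(1+\mathcal C/2)X$ is thus

$$\hat r_l=\tfrac12\big[(l+1)s_{l+1}+l\,s_{l-1}-(2l+1)s_l\big],$$

where

$$s_l=2\lambda_l\cosh\Big[\tfrac14\ln\Big(1+\frac{m^2}{\lambda_l^2}\Big)\Big]=2\lambda_l+\frac{m^4}{16\lambda_l^3}+O(m^6).$$

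There is no term of order $m^2$ for any $l$. In particular,

$$\hat r_0=1-\tfrac{13}{54}m^4+O(m^6),\qquad\hat r_1=1+\tfrac{509}{2250}m^4+O(m^6),$$

and their ratio $\hat r_1/\hat r_0$ gives the second result in Eq. (9).
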